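# SPURIOUS DECOMPRESSION OF IRROTATIONAL NEUTRON STARS IN THE CONFORMALLY FLAT APPROXIMATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute analytically the error that the Wilson–Mathews (conformally flat) approximation makes on the central density of an irrotational neutron star. A star moving at velocity $v$ keeps its central density in general relativity, but not in this approximation. The change vanishes at order $v^2$. At order $v^4$ we obtain it as an explicit quadrature, valid for any stable barotropic star and exact in the compactification ratio. We prove that it is a *decrease* whenever the pressure stays below one sixth of the energy density and the areal radius times the local gravity stays below $1/4$. For a weakly relativistic polytrope of adiabatic index $\Gamma$, the relative change is $-8v^4/[5(3\Gamma-4)]$. In a binary of separation $d$, this artefact scales as $d^{-2}$ and therefore dominates the physical tidal effect, which scales as $d^{-6}$, on wide orbits. For the stars covered by the proof, the leading error of conformal flatness has the wrong sign to explain a compression.

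## 1. Introduction

Quasiequilibrium models of binary neutron stars are usually built with an irrotational flow and a conformally flat spatial metric. The latter assumption is the Isenberg–Wilson–Mathews (IWM) approximation [1,2]. The first simulations based on it showed a strong compression of the stars [2,3], which was much reduced once Flanagan [4] had corrected the momentum constraint. A residual compression, growing as the fourth power of the velocity, was still reported by Mathews and Wilson [5]. They left open whether it was physical or due to conformal flatness.

Bonazzola, Gourgoulhon and Marck [6] computed irrotational sequences for $\Gamma=2$ and $M/R=0.14$ and $0.17$. They found a rise of the central density of at most $0.3\%$, followed by a decrease. The rise was below their estimate of the IWM error, about $2\%$, which came from the size of the neglected metric terms and had no definite sign. Later computations gave a monotonic decrease [7,8,9], and the small rise was traced to the numerical determination of the stellar surface [8]. All these results are numerical and rely on the IWM approximation.

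Analytical studies have dealt with general relativity itself or with its Newtonian and post-Newtonian limits. There the companion acts only through its tidal field, and the central density changes at order $d^{-6}$ [10–14]. This conclusion rests on the strong equivalence principle, which the IWM equations need not obey. Uniform translation was used as a null test in Ref. [3], where its effect was found to be insignificant. To our knowledge, the IWM error on the central density has not been calculated.

In the present article we calculate its leading term and determine its sign. The results are stated in Sect. 2.3 and derived in Sects. 3 and 4. They are applied to binaries in Sect. 5. Newton's constant and the speed of light are set to 1.

## 2. Analytical formulation of the problem

### 2.1 Basic assumptions

The matter is a barotropic perfect fluid with specific enthalpy $h$, pressure $p(h)$, rest-mass density $\rho=dp/dh$ and energy density $e=\rho h-p$. We take $e(h)$ continuous, zero for $h\le1$, and smooth and increasing for $h>1$. We write $c_s^2=dp/de$.

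The metric is stationary in coordinates that follow the star, with lapse $N$, shift $N^i$ and 3-metric $\gamma_{ij}$. The flow is irrotational: $h\,\mathbf u=\nabla\Psi$, with $\Psi=-\mu t+\Psi_s(x^i)$. Let $\tilde K_{ij}$ be the traceless part of the extrinsic curvature. At fixed baryon mass $M_B$, consider
$$
L=\int N\sqrt\gamma\left[\frac{{}^3\!R+\tilde K_{ij}\tilde K^{ij}}{16\pi}+p(h)\right]d^3x-\mu M_B ,\tag{1}
$$
with second derivatives of the metric removed by integration by parts. The IWM equations express that $L$ is stationary among conformally flat $\gamma_{ij}$ (see Refs. [1,15], and Ref. [16] for the fluid term). The functional (1) differs from that of general relativity only by $\int N\sqrt\gamma K^2/(24\pi)$. Hence a maximally sliced exact solution makes $L$ stationary under *all* variations.

Until Sect. 5 we consider a single star in uniform translation, so that $N\to1$, $\gamma_{ij}\to\delta_{ij}$ and $N^i\to v^i$ at infinity. Two assumptions are made:

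1. The star at rest is strictly stable to radial perturbations.
2. As usual in perturbation theory, the solution can be expanded in powers of $v$. Our results concern the coefficients of this expansion.

### 2.2 The star at rest

The star at rest solves the Tolman–Oppenheimer–Volkoff (TOV) equations, with areal radius $r$, mass function $m(r)$, total mass $M$ and radius $R$. Let $q=\sqrt{1-2m/r}$. A dot denotes the derivative with respect to $\tau\in\mathbb R$, where $d\tau=dr/(rq)$. We set
$$
\alpha=\frac{\dot N}{N}=\frac{m+4\pi r^3p}{rq},\qquad B=Nr,\qquad \beta=\frac{\dot B}{B}=\alpha+q ,
$$
$$
\sigma=\beta^2-1,\qquad \varpi=8\pi r^2p,\qquad \chi=\frac{4\pi r^2(e+3p)}{\alpha}.
$$
Thus $\alpha$ is $r$ times the proper acceleration of a static observer. The TOV equations give
$$
\sigma=\alpha^2+\varpi,\qquad \dot\alpha=\alpha(\chi-\beta),\qquad \dot\beta=\sigma-2\alpha^2,\qquad \dot\varpi=2\beta\varpi-2\chi\alpha^2 .\tag{2}
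$$
Since $e$ decreases outward, $m/r^3$ is nonincreasing and $0\le\chi\le3q$. It follows that $N\alpha/r^2$, whose logarithmic derivative is $\chi-3q$, is nonincreasing. Integrating $\dot N=N\alpha$ from the centre gives Buchdahl's estimate [17]
$$
0<N_c\le N\left(1-\frac{\alpha}{1+q}\right).\tag{3}
$$
In particular, $\alpha<2$ in every star.

Let $F$ be the regular solution of
$$
(NB\dot F)^{\cdot}=2NBF,\qquad F/r\to1\ \text{ at infinity}.\tag{4}
$$
We define $G=NF/r$, $\varphi=\dot F/F$, $J=\beta-\varphi$ and $g=\dot G/G=2\alpha-J$. Then
$$
\dot\varphi=2-\varphi^2-(\alpha+\beta)\varphi,\qquad
\dot J=\alpha\beta+\alpha^2+3\varpi-(3\beta+\alpha-J)J .\tag{5}
$$

### 2.3 Equations to be solved and main results

For two functions $\lambda(\tau)$ and $\varepsilon(\tau)$, put $P=\dot\lambda+3\beta\lambda$ and $Z=\alpha G^2-P$. Let $\mathcal L=\mathcal S-\mathcal Q$, with
$$
\mathcal S=BG^2\left[2\alpha P-(2\alpha^2+J^2)\lambda\right],
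$$
$$
\mathcal Q=B\left[P^2-4(\sigma+\alpha^2)\lambda^2+\frac{3(\dot\varepsilon^2+4\varepsilon^2)}{2\alpha^2}-6\varepsilon\lambda\right].\tag{6}
$$
The Euler–Lagrange equations of $\mathcal L$ are
$$
-\dot Z+2\beta Z=G^2\left(\alpha^2+\tfrac12J^2\right)-4(\sigma+\alpha^2)\lambda-3\varepsilon ,\tag{7}
$$
$$
\mathcal O\varepsilon:=-\frac{\alpha^2}{B}\left(\frac{B\dot\varepsilon}{\alpha^2}\right)^{\!\cdot}+4\varepsilon=2\alpha^2\lambda .\tag{8}
$$
They have a unique bounded solution (Sect. 3.2), on which we evaluate $\mathcal W=\int\mathcal L\,d\tau$.

**Result 1.** *For every stable star, $\mathcal W>0$ and the IWM solution obeys*
$$
L=-M\sqrt{1-v^2}-\tfrac4{15}\mathcal W v^4+O(v^6).\tag{9}
$$
*At fixed baryon mass, its central energy density differs from that of the star at rest by*
$$
\delta e_c=\frac{e_c+p_c}{c_s^2}\,\delta\ln h_c,\qquad \delta\ln h_c=-\tfrac4{15}(D\mathcal W)\,v^4+O(v^6),\tag{10}
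$$
*where $D\mathcal W$ is the quadrature (22) below.*

**Result 2.** *If the star is stable and satisfies everywhere*
$$
p\le e/6,\qquad \alpha\le1/4,\tag{11}
$$
*then $D\mathcal W>0$. The IWM approximation then lowers the central density at order $v^4$.*

## 3. Perturbative procedure

### 3.1 Reduction to a quadrupolar problem

The exact moving star is the TOV spacetime, sliced by the level sets of $t_{\rm TOV}+vF\cos\theta+O(v^3)$. Equation (4) is the condition for these slices to be maximal. This solution is a stationary point of (1), with $L=-M\sqrt{1-v^2}$, and its central density does not depend on $v$. The metric induced on its slices is
$$
r^2\left\{d\tau^2+d\Omega^2-v^2\omega^2\,[d(F\cos\theta)]^2\right\}+O(v^4),\qquad \omega=N/r .\tag{12}
$$

Consider the difference between the IWM solution and this exact one. By time reversal, $N$ and $\gamma_{ij}$ are even in $v$, whereas $N^i$ and $\Psi_s$ are odd. The two sectors decouple in the second variation of $L$ at $v=0$.

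- At order $v$ the metric (12) is conformally flat. In the odd sector the second variation is strictly convex in $N^i$ and concave in $\Psi_s$, hence nondegenerate. The difference therefore vanishes at this order.
- At order $v^2$, rotational covariance allows only the multipoles $\ell=0$ and $\ell=2$. Spherical metrics are conformally flat, and the star has no radial zero mode. The $\ell=0$ part therefore vanishes.

The difference thus starts with a static $\ell=2$ perturbation of order $v^2$. Since we expand about a stationary point, the error on $L$ is the second variation evaluated on this perturbation.

It remains to express conformal flatness. Write a quadrupolar perturbation of the cylinder metric $d\tau^2+d\Omega^2$ as
$$
k_0P_2\,d\tau^2+2k_1\,d\tau\,dP_2+k_2P_2\,d\Omega^2+k_3(\nabla\nabla P_2)^{\rm TF},
$$
where $P_2$ is the Legendre polynomial and $\nabla$ acts on the unit sphere. An infinitesimal change of coordinates adds $(2\dot\xi_0,\ \xi_0+\dot\xi_1,\ -6\xi_1,\ 2\xi_1)$ to $(k_0,k_1,k_2,k_3)$. A conformal rescaling adds the same function to $k_0$ and $k_2$. Hence the perturbed metric is conformally flat to first order if and only if
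$$
k_0-k_2-2\dot k_1+\ddot k_3-3k_3=0 .
$$
For $\omega^2[d(F\cos\theta)]^2$ the coefficients are $\frac13\omega^2(2\dot F^2,\ F\dot F,\ -F^2,\ F^2)$. The left-hand side is then $2s$, where, by (2),
$$
s=\tfrac13\left[\dot G^2+G^2\left(\frac{\ddot\omega}{\omega}-1\right)\right]=\frac{G^2}{3}\left(g^2+2\dot\alpha-4\alpha\beta+6\alpha^2\right).\tag{13}
$$

### 3.2 The quadrupolar equations

In the Regge–Wheeler gauge [18], a static metric reads
$$
ds^2=-e^{2U}dt^2+e^{-2U}(\mathcal A^2d\tau^2+\mathcal C^2d\Omega^2).
$$
The integral in (1) becomes
$$
\frac1{8\pi}\int\Big[\mathcal A+\nabla\mathcal A\cdot\nabla\ln\mathcal C+\frac{\dot{\mathcal C}^2-\mathcal C^2\dot U^2}{\mathcal A}-\mathcal A|\nabla U|^2+8\pi\mathcal A\,\mathcal C^2e^{-2U}p(\mu e^{-U})\Big]d\tau\,d\Omega .
$$
Put $\mathcal A=B\exp(v^2aP_2)$, $\mathcal C=B\exp(v^2bP_2)$ and $U=\ln N+v^2\nu P_2$. By Sect. 3.1, conformal flatness is the constraint $a-b=s$.

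We expand, integrate by parts and use (2). The term of order $v^4$ is $\frac1{20}v^4\int B\mathcal L_2\,d\tau$, with
$$
\mathcal L_2=2X^2-2(\dot\nu-\alpha a)^2+8ab+4\eta\,a\nu+2(\Sigma-6)\nu^2 ,\tag{14}
$$
where
$$
X=\dot b+2\alpha\nu-\beta a,\qquad \eta=\alpha\beta-\dot\alpha,\qquad \Sigma=4\pi r^2\left[5e+9p+\frac{e+p}{c_s^2}\right]-4\alpha^2 .
$$
We enforce the constraint by adding $4y(a-b-s)$ to $B\mathcal L_2$. Varying $a$, $b$ and $\nu$ gives
$$
\begin{aligned}
&y/B=\beta X-2b-E,\qquad E:=\alpha(\dot\nu-\alpha a)+\eta\nu,\\
&(BX)^{\cdot}=2Ba-y,\\
&[B(\dot\nu-\alpha a)]^{\cdot}=-B\left[2\alpha X+\eta a+(\Sigma-6)\nu\right].
\end{aligned}\tag{15}
$$

Differentiate the first equation and use the other two, together with the background identities $\dot\eta=\alpha(\Sigma-2)$ and $\dot\beta=\beta^2-1-2\alpha^2$. All terms in $a$, $b$ and $\nu$ outside $X$ cancel, leaving
$$
\dot y=-3BX,\qquad\text{hence}\qquad 2Ba=y-\ddot y/3 .
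$$
With $\xi=\nu/\alpha$, the definition of $E$ reads $E=\alpha^2[(B\xi)^{\cdot}/B-a]$. Differentiating $BE=\beta BX-2Bb-y$ gives $\dot E=2\alpha^2(2\xi-X)$. Eliminating $a$, $b=a-s$, $X$ and $\xi$, we obtain
$$
\ddot y-\beta\dot y-6y=3BE-6Bs,\qquad \left(\frac{B\dot E}{\alpha^2}\right)^{\!\cdot}-\frac{4BE}{\alpha^2}=2y .\tag{16}
$$
With $y=-4B\lambda$ and $E=4\varepsilon$, these are Eqs. (7) and (8).

The homogeneous solutions behave at the centre as $\lambda\sim r^2,r^{-3}$ and $\varepsilon\sim r^4,r^{-1}$. At infinity they behave as $\lambda\sim r^2,r^{-3}$ and $\varepsilon\sim r,r^{-4}$. The bounded solutions are therefore those that are regular at the centre and decay at infinity. For such functions, an integration by parts gives
$$
\int\mathcal Q\,d\tau=\int B\left[(\dot\lambda+\beta\lambda)^2+\frac{3\dot\varepsilon^2}{2\alpha^2}+6\left(\lambda^2-\lambda\varepsilon+\frac{\varepsilon^2}{\alpha^2}\right)\right]d\tau .
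$$
This form is positive definite because $\alpha<2$. Hence (7)–(8) have exactly one bounded solution, and it maximizes $\int\mathcal L\,d\tau$. On this solution
$$
\mathcal W=\tfrac12\int\mathcal S\,d\tau=\int\mathcal Q\,d\tau .
$$
This is positive, since the source $s\sim-2M/r$ is not identically zero.

Finally, $\mathcal L_2$ is quadratic, so its constrained stationary value is $\int B\mathcal L_2\,d\tau=-2\int ys\,d\tau$. Integrating the term $\dot\alpha$ of (13) by parts gives $3\int B\lambda s\,d\tau=-\int\mathcal S\,d\tau$. The error on $L$ is therefore
$$
\tfrac25v^4\int B\lambda s\,d\tau=-\tfrac4{15}\mathcal Wv^4,
$$
which is Eq. (9).

### 3.3 The central density

We extract $h_c$ from $L$ by placing a small probe mass $m_0$ at the centre. This uses the conjugacy between mass and redshift familiar from the first law of binary mechanics [15,19].

The probe adds $-m_0V_c$ to (1), where $V=\sqrt{-g_{tt}}$. By stationarity,
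$$
\partial L/\partial m_0=-V_c,\qquad \partial L/\partial M_B=-\mu .
$$
The fluid velocity relative to the Killing flow is $O(v^3)$, so $h_c=\mu/V_c+O(v^6)$. Inserting (9) gives (10), with
$$
D=\frac1{N_c}\frac{\partial}{\partial m_0}-\frac1\mu\frac{\partial}{\partial M_B},\tag{17}
$$
evaluated on the star at rest.

Since $DM=0$, the operator $D$ moves baryons into the centre without changing the exterior metric. It is represented by the solution of the linearized TOV equations with $\delta m(0)=1/N_c$ and $\delta m(R)=0$. In the rest of this subsection, $\delta$ denotes this variation at fixed $r$. Define
$$
x=\frac{\delta m}{rq},\qquad z=\frac{4\pi r^2\delta p+\alpha x}{q},\qquad w=-\delta\varphi .
$$
Then
$$
\delta q=-x,\quad \delta\alpha=x+z,\quad \delta\beta=z,\quad \delta J=z+w,\quad \delta g=2x+z-w,\quad \delta(d\tau)=\frac xq\,d\tau .\tag{18}
$$
Linearizing $dm/dr=4\pi r^2e$ and Eqs. (2) and (5) gives
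$$
(\delta m)^{\cdot}=\frac{rq^2z-\alpha\,\delta m}{c_s^2},\qquad
\dot z=(2\beta-4\alpha)z-\left(4\alpha+\frac{\alpha^2-\varpi}{q}\right)x,\tag{19}
$$
$$
\dot w+(2\varphi+\alpha+\beta)w=2\varphi z+\frac{\varphi^2+2\beta\varphi-2}{q}\,x .\tag{20}
$$
Here $x=z=0$ outside the star, and $w$ is the solution with no $r^{-3}$ term at the centre.

Because $\mathcal W$ is a maximum, we may vary it with $\lambda(r)$ and $\varepsilon(r)$ held fixed. The required derivatives of $\mathcal L$ are
$$
\begin{aligned}
\mathcal L_\alpha&=B\left[2G^2P-4\alpha G^2\lambda+8\alpha\lambda^2+3(\dot\varepsilon^2+4\varepsilon^2)/\alpha^3\right],\\
\mathcal L_\beta&=B\,(6Z\lambda+8\beta\lambda^2),\qquad \mathcal L_J=-2BG^2J\lambda .
\end{aligned}
$$
The change of $d\tau$ multiplies $\mathcal H=\mathcal L-\dot\lambda\,\partial\mathcal L/\partial\dot\lambda-\dot\varepsilon\,\partial\mathcal L/\partial\dot\varepsilon$, which is
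$$
\mathcal H=B\left[P^2+6\beta Z\lambda-(2\alpha^2+J^2)G^2\lambda+4(\sigma+\alpha^2)\lambda^2+6\varepsilon\lambda+\frac{3(\dot\varepsilon^2-4\varepsilon^2)}{2\alpha^2}\right].
$$
The changes of $B$ and $G$ contribute $\mathcal L\,\delta\ln B+2\mathcal S\,\delta\ln G$. Both functions are normalized at infinity, so
$$
\delta\ln B=-\int_\tau^\infty\Big(z+\frac{\beta x}q\Big)d\tau',\qquad
\delta\ln G=-\int_\tau^\infty\Big(2x+z-w+\frac{gx}q\Big)d\tau' .
$$
Let $\mathcal I(\tau)=\int_{-\infty}^\tau\mathcal L\,d\tau'$. Euler's identity for (6), combined with (7)–(8), gives
$$
2\int_{-\infty}^\tau\mathcal S\,d\tau'=4\mathcal I-\mathcal R,\qquad \mathcal R:=B\left(4Z\lambda-\frac{6\varepsilon\dot\varepsilon}{\alpha^2}\right).\tag{21}
$$
Exchanging the order of the integrations, we arrive at
$$
D\mathcal W=\int\left(\mathcal K_x\,x+\mathcal K_z\,z+\mathcal K_w\,w\right)d\tau ,\tag{22}
$$
with
$$
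\begin{aligned}
\mathcal K_x&=\mathcal L_\alpha+\frac{\mathcal H}{q}+\Big(2+\frac gq\Big)\mathcal R-\Lambda\,\mathcal I,\qquad \Lambda=9+\frac{\alpha+4g}{q},\\
\mathcal K_z&=\mathcal L_\alpha+\mathcal L_\beta+\mathcal L_J+\mathcal R-5\mathcal I,\\
\mathcal K_w&=\mathcal L_J+2\int_{-\infty}^\tau\mathcal S\,d\tau' .
\end{aligned}\tag{23}
$$
The kernels are $O(r^3)$ at the centre, while $x$, $z$ and $w$ are $O(1/r)$. The probe can therefore be regarded as the limit of a small core, and it leaves no contact term. This completes the derivation of Result 1.

### 3.4 Tests passed by the formulae

- **General relativity.** If the constraint is dropped ($y=0$), Eqs. (15) give $X=a=0$ and $(B\dot\nu)^{\cdot}=(6-\Sigma)B\nu$. This is the standard equation for static tides [20].

- **Weak fields.** Here $P=\alpha=m/r$, so $\mathcal W=\int_0^\infty m^2r^{-2}dr$ is twice the magnitude of the Newtonian gravitational energy. Equation (9) then amounts to multiplying Newton's constant by $1-\frac8{15}v^4$.

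  This factor can be found independently. In linearized gravity, the IWM approximation omits the interaction between the transverse traceless parts of the stress $\rho v^iv^j$. For a Fourier mode at an angle $\theta$ to the velocity, the omitted term is $v^4\sin^4\theta$ times the Newtonian one. The average of $\sin^4\theta$ is $8/15$.

- **Polytropes.** At fixed mass, the central density of a Newtonian polytrope scales as Newton's constant to the power $3/(3\Gamma-4)$. Hence
$$
\frac{\delta\rho_c}{\rho_c}=-\frac{8\,v^4}{5(3\Gamma-4)}\qquad(M/R\to0).\tag{24}
$$
  For $\Gamma=2$ we can also use (22), which reduces to $\int2m\,\delta m\,r^{-2}dr$. With $\zeta=\pi r/R$, one has $m=M(\sin\zeta-\zeta\cos\zeta)/\pi$ and $\delta m=\cos\zeta+\zeta\sin\zeta+m/M$. The integral equals $3M/R=3\ln h_c$. Equation (10) then gives $\delta\rho_c/\rho_c=-\frac45v^4$, in agreement with (24).

## 4. Sign of the density shift

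We now assume (11) and prove Result 2. We show that $x$, $z$ and $w$ are nonnegative, and then that the three kernels are positive.

### 4.1 Bounds on the star at rest

If $\beta^2$ exceeded $9/8$ somewhere, Eq. (2) would make $\beta$ increase from there on, contrary to $\beta\to1$. Together with $\beta^2\ge1+\alpha^2$, this gives
$$
1\le\beta\le1.061,\qquad 1\le1/q\le1+9\alpha/8\le1.282 .
$$
The condition $p\le e/6$ gives $\varpi\le\frac29\chi\alpha\le\frac23\alpha q$. Hence $\sigma/\alpha\le(2\beta+\alpha)/3$. Using also $\beta\le1+\sigma/2$, we get
$$
\sigma\le0.8\,\alpha,\qquad \sigma/\alpha\le\tfrac23+\tfrac35\alpha .\tag{25}
$$

By (5), the ratio $j=J/\alpha$ obeys
$$
\frac{dj}{d\tau}=\beta+\alpha+\frac{3\varpi}\alpha-(2\beta+\alpha-J+\chi)\,j .
$$
Its central value $(1+3\varpi/\alpha)/5$ lies in $(1/5,3/5]$. At $j=1/5$ the derivative is positive, since $\chi\le3\beta-3\alpha$. At $j=2/3$ it is at most $-\beta/3+7\alpha/9<0$. Therefore
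$$
\alpha/5\le J\le2\alpha/3,\qquad 4\alpha/3\le g\le9\alpha/5,\qquad \varphi\ge5/6 .\tag{26}
$$

Equations (19) are Chandrasekhar's radial pulsation equations at zero frequency [21]. The displacement is $-\delta m/[4\pi r^2(e+p)]$, and the Lagrangian pressure perturbation is $qz/(4\pi r^2)$. This is a Sturm–Liouville problem, whose lowest eigenvalue is positive for a stable star. By Sturm's theorem, the zero-frequency solution that satisfies the surface condition has no node in the interior. Since $\delta m(0)>0$, we have $x>0$ inside the star.

In the equation for $\dot z$, the bracket multiplying $x$ is positive because $\varpi\le2\alpha q$. Integrating inward from $z(R)=0$ gives $z\ge0$. Finally, $\varphi\ge5/6$ makes the right-hand side of (20) nonnegative, so $w\ge0$.

### 4.2 Bounds on the quadrupolar solution

A hat denotes division by $G^2$. We claim that
$$
0\le\hat\lambda\le\frac3{40},\qquad \hat\varepsilon\ge0,\qquad \hat Z\le\frac\sigma3,\qquad \hat P\ge\frac{11}{15}\alpha .\tag{27}
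$$

Set $Y=Z+\sigma\lambda$. Using $\dot\sigma=2\beta\sigma-4\beta\alpha^2$, Eq. (7) and the definition of $Z$ become
$$
-\frac{d\hat Y}{d\tau}+(2\beta-\sigma-2g)\hat Y=\alpha^2+\tfrac12J^2-\alpha\sigma-c\hat\lambda-3\hat\varepsilon ,\tag{28}
$$
$$
\frac{d\hat\lambda}{d\tau}+(3\beta-\sigma+2g)\hat\lambda=\alpha-\hat Y ,\tag{29}
$$
where $c=\sigma(4-3\beta+\sigma)-4(\beta-1)\alpha^2$. The bounds of Sect. 4.1 give
$$
0\le c\le\sigma,\qquad 2\beta-\sigma-2g\ge1.09,\qquad 3\beta-\sigma+2g\ge3+8\alpha/3 .
$$
Each of Eqs. (8), (28) and (29) thus obeys a maximum principle for bounded solutions.

Given a function $\hat\lambda$ with values in $[0,3/40]$, solve (8) for $\varepsilon$, then (28) for $\hat Y$, then (29) for a new $\hat\lambda$. This map preserves order. Four estimates show that it also preserves the interval.

**(i) Bound on $\varepsilon$.** From (2) and (5),
$$
\frac{\mathcal OG^2}{G^2}=4+4(g-\alpha)\chi+6\varpi-6\alpha\beta-14\alpha^2+2J(7\alpha-J)\ge\frac32 .
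$$
Since $2\alpha^2\hat\lambda\le3/320$, it follows that $0\le\hat\varepsilon\le1/160$.

**(ii) Upper bound on $\hat Y$.** Let $u=\sigma/\alpha$. The function $\sigma/3$ is a supersolution of (28) provided
$$
4\beta-3-\tfrac32j^2+(2j-1)u-u^2\ge0 .
$$
We use $\beta\ge1+0.48\,\alpha u$. The resulting lower bound is concave in $j$ and in $u$ separately, so it suffices to test the corners allowed by (25) and (26).

- At $u=0$ it is at least $1/3$.
- At $u=\frac23+\frac35\alpha$ and $j=1/5$ it is at least $0.095+0.12\alpha-0.36\alpha^2>0$.
- At $u=\frac23+\frac35\alpha$ and $j=2/3$ it is at least $0.11+0.68\alpha-0.36\alpha^2>0$.

Hence $\hat Y\le\sigma/3$.

**(iii) Lower bound on $\hat Y$.** By (25), the right-hand side of (28) is at least
$$
0.2\alpha^2-0.06\alpha-\tfrac3{160}\ge-0.024>-\tfrac{1.09}{40}.
$$
Hence $\hat Y\ge-1/40$.

**(iv) The new $\hat\lambda$.** By (ii) and (iii),
$$
0<\alpha-\hat Y\le\alpha+\tfrac1{40}\le\tfrac3{40}\left(3+\tfrac83\alpha\right).
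$$
The new $\hat\lambda$ therefore lies in $[0,3/40]$.

The iteration started from $\hat\lambda=0$ thus increases to a bounded solution of (7)–(8). By uniqueness, this is the solution of Sect. 3.2. Since $\hat Z\le\hat Y$ and $\hat P=\alpha-\hat Z$, the bounds (27) follow.

### 4.3 Bound on the integral $\mathcal I$

We have $2\alpha\hat P-\hat P^2\le\alpha^2$ and $6\varepsilon\lambda-6\varepsilon^2/\alpha^2\le\frac32\alpha^2\lambda^2$. With (27), this gives
$$
\frac{\mathcal L}{BG^4}\le\alpha^2-2\alpha^2\hat\lambda+\left(\tfrac{19}2\alpha^2+4\varpi\right)\hat\lambda^2\le\alpha^2+0.005\,\chi\alpha .\tag{30}
$$
Introduce
$$
\Theta=BG^4\left(\alpha T-\tfrac2{27}\varpi\right),\qquad T(\alpha)=\frac9{50}-\frac\alpha{20}-\frac{\alpha^2}2 .
$$
By (2),
$$
\frac{\dot\Theta}{BG^4}=\chi\alpha\,(T+\alpha T')+\alpha\,(4gT-\alpha\beta T')-\tfrac2{27}\left[(3\beta+4g)\varpi-2\chi\alpha^2\right].
$$
For $\alpha\le1/4$, the three terms are controlled by
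$$
T+\alpha T'\ge0.061,\qquad
4gT-\alpha\beta T'\ge\alpha\left(\tfrac{16}3T-T'\right)\ge\alpha,\qquad
(3\beta+4g)\varpi-2\chi\alpha^2\le0.71\,\chi\alpha .
$$
Since $0.061-\frac2{27}(0.71)>0.005$, comparison with (30) gives $\dot\Theta\ge\mathcal L$. Both $\Theta$ and $\mathcal I$ vanish at the centre. Therefore
$$
\mathcal I\le BG^4\left(\alpha T-\tfrac2{27}\varpi\right)\le0.18\,\alpha BG^4 .\tag{31}
$$

### 4.4 Positivity of the kernels

**The kernel $\mathcal K_x$.** The terms of $\mathcal L_\alpha+\mathcal H/q+(2+g/q)\mathcal R$ that are quadratic in $\varepsilon$ add up to at least
$$
B\,\frac{\dot\varepsilon^2+4\varepsilon^2}{\alpha^2}\left[\frac3\alpha-\frac32\Big(2+\frac gq\Big)-\frac3{2q}\right]\ge0 .
$$
We discard them, together with the nonnegative terms $6\varepsilon\lambda$ and $4(\sigma+\alpha^2)\lambda^2$ of $\mathcal H$. Using (31), we are left with
$$
\begin{aligned}
\frac{\mathcal K_x}{BG^4}\ge{}&2\alpha-\hat Z\left[2-\hat\lambda\Big(8+\frac{6\beta+4g}q\Big)\right]-4\alpha\hat\lambda+8\alpha\hat\lambda^2\\
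&+\frac{\hat P^2-(2\alpha^2+J^2)\hat\lambda}{q}-\Lambda\left(\alpha T-\tfrac2{27}\varpi\right).
\end{aligned}
$$
The terms are estimated as follows.

- The square bracket lies between $0$ and $2-14\hat\lambda$. The term in $\hat Z$ is therefore at least $-\frac23(\alpha^2+\varpi)+\frac{14}3\alpha^2\hat\lambda$.
- The contribution $\frac{14}3\alpha^2\hat\lambda$ exceeds $(2\alpha^2+J^2)\hat\lambda/q$.
- Since $\Lambda\ge9$, the contribution $\frac2{27}\Lambda\varpi$ is at least $\frac23\varpi$.
- By (27), $-4\hat\lambda+8\hat\lambda^2\ge-0.255$ and $\hat P^2/q\ge\alpha^2/2$.
- Since $\Lambda\le9+8.2\alpha+9.3\alpha^2$, one has $\Lambda T\le1.62+1.026\alpha-3.23\alpha^2$.

Adding these estimates gives
$$
\frac{\mathcal K_x}{\alpha BG^4}\ge1.745-\frac\alpha6-\Lambda T\ge0.125-1.193\,\alpha+3.23\,\alpha^2>\frac1{100}.
$$

**The kernel $\mathcal K_z$.** The terms quadratic in $\varepsilon$ are nonnegative for the same reason. The others give
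$$
\frac{\mathcal K_z}{BG^4}\ge2\alpha-(2-10\hat\lambda)\hat Z-\tfrac{16}3\alpha\hat\lambda-0.9\,\alpha\ge(2-0.54-0.4-0.9)\,\alpha>0 .
$$

**The kernel $\mathcal K_w$.** Since $\chi\le3\beta-3\alpha$ and $g\le9\alpha/5$,
$$
(BG^2\alpha\lambda)^{\cdot}=BG^2\alpha\left[P+(\chi-3\beta+2g)\lambda\right]\le BG^2\alpha\left(P+\tfrac35\alpha\lambda\right).
$$
By (26) and (27), it follows that
$$
\mathcal S-\tfrac23(BG^2\alpha\lambda)^{\cdot}\ge BG^4\alpha\left[\tfrac43\hat P-\left(\tfrac{22}9+\tfrac25\right)\alpha\hat\lambda\right]>0 .
$$
Integrating from the centre and using $J\le2\alpha/3$ gives $\mathcal K_w>0$.

All three terms of (22) are thus nonnegative, and
$$
D\mathcal W\ge\frac1{100}\int\alpha BG^4x\,d\tau>0 .
$$
This proves Result 2.

### 4.5 Stars covered by the proof

The conditions (11) involve only the isolated star and can be read off any TOV solution. They hold at sufficiently low central pressure for any polytrope with $\Gamma>4/3$.

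A convenient sufficient condition is $p\le e/6$ together with $N_c\ge0.68$. Indeed,
$$
\beta-\sqrt{1+\alpha^2}\le\varpi/2\le\chi ,
$$
so Eq. (2) shows that $\ln N+\operatorname{arsinh}\alpha$ is nondecreasing. Hence $N\le\sqrt{1+\alpha^2}-\alpha$. Moreover, $\varpi\le\frac23\alpha q$ gives $q^2\le1-\frac43\alpha q$. If $\alpha$ reached $1/4$, we would have $N<0.781$ and $q<0.85$ at that point, and (3) would force $N_c<0.68$.

Consider the two models of Ref. [6], for which $p=\kappa\rho^2$.

- For $M/R=0.14$, the central density quoted in Ref. [5] corresponds to $\kappa\rho_c=0.118$. This gives $p_c/e_c=0.106$ and $N_c=\sqrt{1-2M/R}\,/(1+2\kappa\rho_c)=0.686$. The star therefore satisfies (11).
- For $M/R=0.17$, the surface value of $\alpha$ is $0.209$. A rough integration by hand gives $\max\alpha\approx0.24$ and $p_c/e_c\approx0.15$. These two numbers are only estimates, but they place this star within (11) as well.

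## 5. Application to binary systems

We pass from a single star to a binary by the power counting of matched asymptotic expansions, as was done for general relativity in Ref. [13]. This step is formal, in that we do not estimate the remainder of the expansion.

Consider star 1 on a circular orbit, and let $d\to\infty$ at fixed masses. Near the star, the fields due to the companion and to the rotation of the frame reduce at lowest order to constant values of the lapse, conformal factor and shift. A constant rescaling of the coordinates, which preserves the IWM equations, sets the first two to 1. We recover the problem of Sect. 2.1, with $v$ the velocity of the star relative to the local Eulerian observers:
$$
v^2\simeq\frac{M_2^2}{(M_1+M_2)\,d}.
$$

Since $R/d=O(v^2)$, the remaining external quantities, made dimensionless with $R$, have the following orders:

- the angular velocity of the frame, $v^3$;
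- the gradients of the lapse and conformal factor, $v^4$;
- the shear of the shift, $v^5$;
- the tidal field, $v^6$.

The central density is a scalar. The only scalars that can be formed through order $v^4$ are $v^2$ and $v^4$, since the angular velocity is an axial vector orthogonal to $v^i$. Equation (10) therefore gives
$$
\delta\ln h_c=-\frac4{15}\,(D\mathcal W)\,\frac{M_2^4}{(M_1+M_2)^2\,d^2}+o(d^{-2}).\tag{32}
$$
Table 1 compares this law with the earlier analytical results.

| Framework | Leading change of the central density | References |
|---|---|---|
| Newtonian gravity | decrease, $\propto d^{-6}$ | [10,14] |
| General relativity | tidal, $\propto d^{-6}$ | [12,13] |
| IWM approximation | $\propto d^{-2}$; a decrease under (11) | this work |

*Table 1. Behaviour of the central density of an irrotational star at large separation.*

For two identical weakly relativistic stars with $\Gamma=2$, the artefact (24) and the Newtonian tidal term [14] are respectively
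$$
-\frac15\left(\frac Md\right)^2\qquad\text{and}\qquad-\frac{45}{2\pi^2}\left(\frac Rd\right)^6 .
$$
The artefact is the larger one for $d/R>1.84\,(M/R)^{-1/2}$. Extrapolated to $M/R=0.14$, this means $d\gtrsim5R$, and the artefact is about $10^{-4}$ at $d=100$ km. These figures are weak-field estimates. The fully relativistic coefficient is given by (22).

## 6. Conclusion and perspectives

We have obtained the leading error of the IWM approximation on the central density of a moving irrotational star. It is of order $v^4$ and is given by Eqs. (10) and (22) for any stable barotropic star. It is negative for every such star that satisfies (11). This replaces the unsigned estimate of Ref. [6] by an explicit term, which can be subtracted from numerical sequences.

Two consequences follow for the stars covered by Result 2. First, conformal flatness does generate a term with the velocity dependence reported in Refs. [3,5], but with the opposite sign. Neither that compression nor the small rise of Ref. [6] can be attributed to the leading IWM error. Second, the decrease of the central density along IWM sequences is not purely tidal. At large separation it is mainly an artefact of the approximation.

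The sign has not been established outside the range (11). This leaves out very compact stars, such as the models with $M/R\approx0.25$ of Ref. [5]. For them the question is reduced to the linear ordinary differential equations (4), (7), (8), (19) and (20). Our expansion also gives no bound on the higher-order terms near contact. Finally, Eq. (10) provides a test for initial data codes: applied to a single star in uniform translation, an accurate IWM solver should reproduce this nonzero shift.
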